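\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd,mathtools}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}

\newcommand*\may{\textit{may}}
\newcommand*\must{\textit{must}}
\newcommand*\mayto[1]{\overset{#1}{\dashrightarrow}}
\newcommand*\mustto[1]{\overset{#1}{\longrightarrow}}
\newcommand*\Int{\mathbb{Z}}

\title{Composition and Quotient of Weighted Modal Transition Systems by
  Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Composition and Quotient by Fixed Points}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  The specification theory of weighted modal transition systems, due to
  Bauer, Fahrenberg, Juhl, Larsen, Legay and Thrane, measures refinement
  by a distance. Its main result is that composition and quotient
  respect this distance. We give a short proof which works directly with
  the fixed-point equations and needs neither refinement families nor
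  compactness. For composition, the sum of two distances is a pre-fixed
  point. For quotient, the two distances to be compared have the same
  defining equations once reversed intervals are admitted as labels.

  The composition theorem is obtained in full. The quotient theorem is
  false as originally stated, as we show by an example with two-state
  systems. We prove its equality, with no finiteness assumption, for the
  quotient which retains reversed intervals. For the original quotient
  we deduce soundness in general, and equality when the overall
  specification is also deterministic or no interval is reversed.
\end{abstract}

\section{Introduction}

A large system can only be verified piece by piece if conclusions about
the pieces carry over to the whole. Specification theories provide two
operations for this purpose. \emph{Structural composition} describes
components running together, and \emph{quotient} describes what remains
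to be built when one component is already given. If specifications
constrain quantities such as time or energy, a component may miss its
specification by a small amount, and one wants to know how such errors
pass through the two operations.

Bauer et al.~\cite{wmts} study this question for \emph{weighted modal
  transition systems} (WMTS), whose transitions carry intervals of
admissible weights, and a \emph{modal refinement distance} $d_m$. Their
answer consists of Theorems~6 and~7 of~\cite{wmts}. The first states that
\begin{equation}
  \label{eq:comp}
  d_m(S_1\|S_3,\,S_2\|S_4)\le d_m(S_1,S_2)+d_m(S_3,S_4).
\end{equation}
The second states that if $S_2$ is deterministic and the quotient
$S_1\bbslash S_2$ is defined, then
\begin{equation}
  \label{eq:quot}
  d_m(S_3,\,S_1\bbslash S_2)=d_m(S_2\|S_3,\,S_1)
\end{equation}
whenever the left-hand side is finite. Their proofs characterize $d_m$ by
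real-indexed families of relations, using a compactness assumption, and
then construct and check a family for each of the three inequalities
involved.

As an example, take the systems in Figure~\ref{fi:example} with $n=10$.
The specification $S_1$ lets an action cost either nothing or between
$10$ and $11$ units. The given component $S_2$ spends $0$ or $1$, and the
candidate $S_3$ spends nothing, so together they miss $S_1$ by $1$. The
quotient is computed by subtracting endpoints, which gives $[0,-1]$ and
$[10,10]$. The first interval is reversed, and~\cite{wmts} discards it.
The distance from $S_3$ to what remains is $10$, so~\eqref{eq:quot} fails.

\begin{figure}[tp]
  \centering
  \begin{tikzpicture}[->,>=stealth',shorten >=1pt,initial text=,
    every state/.style={inner sep=.5mm,minimum size=5mm},font=\small]
    \node[state,initial] (a) at (0,0) {};
    \node[state] (b) at (2.2,0) {};
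    \path (a) edge[densely dashed,bend left] node[above] {$a,[0,0]$} (b);
    \path (a) edge[densely dashed,bend right]
      node[below] {$a,[n,n+1]$} (b);
    \node at (1.1,-1.3) {$S_1$};
    \node[state,initial] (c) at (4,0) {};
    \node[state] (d) at (6.2,0) {};
    \path (c) edge[densely dashed] node[above] {$a,[0,1]$} (d);
    \node at (5.1,-1.3) {$S_2$};
    \node[state,initial] (e) at (8,0) {};
    \node[state] (f) at (10.2,0) {};
    \path (e) edge[densely dashed] node[above] {$a,[0,0]$} (f);
    \node at (9.1,-1.3) {$S_3$};
  \end{tikzpicture}
  \caption{For $n\ge2$, $d_m(S_2\|S_3,S_1)=1$, but
    $d_m(S_3,S_1\bbslash S_2)=n$. All transitions are \may\ transitions.}
  \label{fi:example}
\end{figure}

The example also points to a simpler proof. The discarded interval
$[0,-1]$ records the right answer, since it has to be widened by exactly
$1$ to contain $[0,0]$. If we keep such intervals, the two sides
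of~\eqref{eq:quot} become least solutions of the \emph{same} equations
(Theorem~\ref{th:exact}). Everything about the original quotient then
follows by looking at which terms have been deleted from these equations.

We prove~\eqref{eq:comp} for all WMTS. Equation~\eqref{eq:quot} cannot be
proved in its stated generality. For the quotient of~\cite{wmts} we prove
the inequality $\ge$ in general, and equality under the original
hypotheses if $S_1$ is also deterministic. We also prove equality for
arbitrary $S_1$ when no interval is reversed, which is the situation the
original argument tacitly assumes, and we recover the Boolean quotient
property. The only external result used is the Knaster--Tarski theorem.

\paragraph{Related work.}

Modal specifications go back to~\cite{larsen}, and the Boolean quotient
property for structured labels is shown in~\cite{labels}. The model, the
distance, the quotient rules and the two label identities used below are
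from~\cite{wmts}. The closest later work is the general framework
of~\cite{csr}, see also~\cite{robust,thesis}. Its soundness theorem
assumes that label quotients are defined whenever the relevant distance
is finite, much like Part~\ref{it:wide} of our Theorem~\ref{th:pruned}.
A quotient for nondeterministic systems, in the richer formalism of
disjunctive modal transition systems, is developed in~\cite{dmts}.

Our tools are standard. Bounding a least fixed point by a pre-fixed point
is a common way to reason about behavioral distances, see~\cite{bacci,gebler}
for compositionality results on probabilistic systems. It also occurs
in~\cite{wmts}, inside the proof of the lemma on refinement families.
Reversed intervals are those of Kaucher's interval
arithmetic~\cite{kaucher}. What we add is their use to identify the two
systems of equations, together with the counterexample and the resulting
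correction, of which we know no earlier record.

\paragraph{Structure of the paper.}

Sections~\ref{se:wmts} and~\ref{se:distance} define the systems and their
distance. Section~\ref{se:operations} contains the proofs for composition
and quotient, and Section~\ref{se:limits} shows why the original quotient
theorem has to be modified.

\section{Weighted Modal Transition Systems}
\label{se:wmts}

Fix a set $\Sigma$ of actions. A \emph{label} is a pair $k=(a,[x,y])$
with $a\in\Sigma$ and $x,y\in\Int\cup\{-\infty,\infty\}$. We call it an
$a$-label and give it the coordinates
\begin{equation*}
  k^-=-x,\qquad k^+=y.
\end{equation*}
It is \emph{proper} if $x\le y$, $x\ne\infty$ and $y\ne-\infty$, and
\emph{improper} otherwise. The coordinates of a proper label thus lie in
$\Int\cup\{\infty\}$. We write $k\sqsubseteq\ell$ if the actions agree
and $k^\pm\le\ell^\pm$, where a formula with $\pm$ is always meant to hold
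for both signs. On proper labels this is inclusion of intervals.

\begin{definition}
  A \emph{system} is a set $S$ of states with an initial state and two
  sets of labeled transitions, written $s\mayto{k}t$ (\may) and
  $s\mustto{k}t$ (\must). It is a \emph{WMTS} if all its labels are
  proper and each $s\mustto{k}t$ is accompanied by some $s\mayto{\ell}t$
  with $k\sqsubseteq\ell$. It is \emph{deterministic} if, for each action
  $a$, every state has at most one \may\ $a$-transition and at most one
  \must\ $a$-transition.
\end{definition}

We make no assumption on the size or branching of systems. The wording of
determinism is discussed at the end of Section~\ref{se:limits}. An
\emph{implementation} is a WMTS whose \may\ and \must\ transitions
coincide and whose intervals are single points.

\begin{definition}
  A relation $R\subseteq S\times T$ is a \emph{modal refinement} if, for
  all $(s,t)\in R$, each $s\mayto{k}s'$ is matched by some
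  $t\mayto{\ell}t'$ and each $t\mustto{\ell}t'$ by some $s\mustto{k}s'$,
  in both cases with $k\sqsubseteq\ell$ and $(s',t')\in R$. If such an
  $R$ relates the initial states, we write $S\le_m T$.
\end{definition}

\section{Modal Refinement Distance}
\label{se:distance}

The distance from a proper label $k$ to a label $\ell$ is the amount by
which $\ell$ has to be widened to contain $k$. It is $\infty$ if the
actions differ, and otherwise
\begin{equation}
  \label{eq:label}
  d(k,\ell)=\inf\{\varepsilon\in[0,\infty)\mid
  k^\pm\le\ell^\pm+\varepsilon\}.
\end{equation}
Throughout, $\inf\emptyset=\infty$ and $\sup\emptyset=0$. For finite
endpoints, the distance from $(a,[x,y])$ to $(a,[x',y'])$ is
$\max(x'-x,y-y',0)$, and on all proper labels $d$ is the label distance
of~\cite{wmts}. Fix a discounting factor $0<\lambda<1$.

\begin{definition}
  Let $S$ be a WMTS and $T$ a system. The \emph{operator of $(S,T)$} acts
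  on functions $h:S\times T\to[0,\infty]$ by
  \begin{equation*}
    F(h)(s,t)=\max\left\{
      \begin{aligned}
        &\adjustlimits\sup_{s\mayto{k}s'}\inf_{t\mayto{\ell}t'}
        \;d(k,\ell)+\lambda h(s',t'),\\
        &\adjustlimits\sup_{t\mustto{\ell}t'}\inf_{s\mustto{k}s'}
        \;d(k,\ell)+\lambda h(s',t').
      \end{aligned}
    \right.
  \end{equation*}
  Its least fixed point is the \emph{modal refinement distance} $d_m$,
  and $d_m(S,T)$ is the value of $d_m$ at the initial states.
\end{definition}

By the Knaster--Tarski theorem~\cite{tarski}, a monotone map on a complete
lattice has a least fixed point, which lies below every pre-fixed point.
Hence $d_m$ exists, and
\begin{equation}
  \label{eq:ind}
  F(h)\le h\quad\text{implies}\quad d_m\le h.
\end{equation}

Boolean refinement fits the same scheme. Admitting only $\varepsilon=0$
in~\eqref{eq:label} gives the \emph{Boolean} label distance, which is $0$
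if $k\sqsubseteq\ell$ and $\infty$ otherwise. For this choice,
$d_m(S,T)=0$ if and only if $S\le_m T$. Indeed, the function which is $0$
on a modal refinement and $\infty$ elsewhere is a pre-fixed point, and the
pairs on which $d_m$ is finite form a modal refinement.
Lemma~\ref{le:labels} and Theorems~\ref{th:comp} and~\ref{th:exact} below
hold, with the same proofs, for the Boolean label distance.

\section{Structural Composition and Quotient}
\label{se:operations}

For proper $a$-labels $k$ and $\ell$, define $a$-labels $k\oplus\ell$ and
$k\ominus\ell$ by
\begin{equation*}
  (k\oplus\ell)^\pm=k^\pm+\ell^\pm,\qquad
  (k\ominus\ell)^\pm=k^\pm-\ell^\pm,
\end{equation*}
with the convention $\infty-\infty=\infty$. The label $k\oplus\ell$ is
always proper. The label $k\ominus\ell$ may be improper, in which case it
is left undefined in~\cite{wmts}.

\begin{lemma}
  \label{le:labels}
  For proper labels $k_1,\dots,k_4$ with a common action,
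  \begin{align}
    d(k_1\oplus k_3,k_2\oplus k_4)&\le d(k_1,k_2)+d(k_3,k_4),
    \label{eq:plus}\\
    d(k_3,k_1\ominus k_2)&=d(k_2\oplus k_3,k_1).
    \label{eq:minus}
  \end{align}
\end{lemma}

\begin{proof}
  For~\eqref{eq:plus}, add the inequalities
  $k_1^\pm\le k_2^\pm+\varepsilon$ and $k_3^\pm\le k_4^\pm+\varepsilon'$.
  For~\eqref{eq:minus}, note that $z\le(x-y)+\varepsilon$ is equivalent to
  $y+z\le x+\varepsilon$ for all $x,y,z\in\Int\cup\{\infty\}$. Both hold
  if $x=\infty$, both fail if $x<y=\infty$, and otherwise we may add the
  finite number $y$ to both sides. \qed
\end{proof}

\begin{definition}
  The \emph{structural composition} $S_1\|S_2$ of two WMTS has states
  $S_1\times S_2$ and starts in the pair of initial states. It has a
  transition $(s_1,s_2)\mayto{k_1\oplus k_2}(t_1,t_2)$ for all
  $s_1\mayto{k_1}t_1$ and $s_2\mayto{k_2}t_2$ with the same action, and
  likewise for \must\ transitions.
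\end{definition}

\begin{theorem}[Independent implementability]
  \label{th:comp}
  All WMTS $S_1,\dots,S_4$ satisfy
  $d_m(S_1\|S_3,S_2\|S_4)\le d_m(S_1,S_2)+d_m(S_3,S_4)$.
\end{theorem}

\begin{proof}
  Put $h((s_1,s_3),(s_2,s_4))=d_m(s_1,s_2)+d_m(s_3,s_4)$. For any
  transition $(s_1,s_3)\mayto{k_1\oplus k_3}(t_1,t_3)$, the fixed-point
  equations show that this value is at least
  \begin{multline*}
    \inf_{s_2\mayto{k_2}t_2}\big[d(k_1,k_2)+\lambda d_m(t_1,t_2)\big]
    +\inf_{s_4\mayto{k_4}t_4}\big[d(k_3,k_4)+\lambda d_m(t_3,t_4)\big]\\
    \ge\inf_{(s_2,s_4)\mayto{\ell}(t_2,t_4)}
    \big[d(k_1\oplus k_3,\ell)+\lambda h((t_1,t_3),(t_2,t_4))\big].
  \end{multline*}
  The inequality holds because, whenever the first two brackets are
  finite, all four actions agree, so we may take $\ell=k_2\oplus k_4$ and
  use~\eqref{eq:plus}. For a \must\ transition of $(s_2,s_4)$ the
  computation is the same, with the infima ranging over the \must\
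  transitions of $s_1$, $s_3$ and $(s_1,s_3)$. Thus $F(h)\le h$,
  and~\eqref{eq:ind} applies. \qed
\end{proof}

We define the quotient in two steps, of which the first discards nothing.

\begin{definition}
  \label{de:full}
  For WMTS $S_1$, $S_2$, the \emph{full quotient} $S_1/S_2$ is the system
  with states $(S_1\times S_2)\cup\{u\}$, starting in the pair of initial
  states, with these transitions:
  \begin{enumerate}
  \item[(a)] $(s_1,s_2)\mayto{k_1\ominus k_2}(t_1,t_2)$ for all
    $s_1\mayto{k_1}t_1$ and $s_2\mayto{k_2}t_2$ with the same action, and
    likewise for \must\ transitions;
  \item[(b)] $(s_1,s_2)\mayto{k}u$ for all proper $a$-labels $k$ if $s_2$
    has no \may\ $a$-transition, and $u\mayto{k}u$ for all proper $k$;
  \item[(c)] $(s_1,s_2)\mustto{\bot_a}u$, where
    $\bot_a=(a,[\infty,-\infty])$, if $s_1$ has a \must\ $a$-transition
    and $s_2$ has none.
  \end{enumerate}
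\end{definition}

Note that $d(k,\bot_a)=\infty$ for all proper $k$.

\begin{theorem}[Exactness of the full quotient]
  \label{th:exact}
  For WMTS $S_1$, $S_2$, $S_3$ with $S_2$ deterministic,
  $d_m(S_3,S_1/S_2)=d_m(S_2\|S_3,S_1)$.
\end{theorem}

\begin{proof}
  Let $F$ be the operator of $(S_3,S_1/S_2)$ and $G$ that of
  $(S_2\|S_3,S_1)$. Identify $((s_2,s_3),s_1)$ with $(s_3,(s_1,s_2))$, and
  extend functions $h$ on these triples by $h(s_3,u)=0$. We claim that
  $F(h)=G(h)$. At $(s_3,u)$, the value of $F(h)$ is $0$ by~(b). At a
  triple, we compare what each action $a$ contributes to the two suprema.

  \emph{May transitions.} If $s_2$ has no \may\ $a$-transition, the
  contribution is $0$ on both sides: for $G$ there is nothing to match,
  and for $F$ rule~(b) matches everything at no cost. Otherwise there is
  exactly one such transition $s_2\mayto{k_2}t_2$, and
  by~\eqref{eq:minus} both contributions are
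  \begin{equation*}
    \adjustlimits\sup_{s_3\mayto{k_3}t_3}\inf_{s_1\mayto{k_1}t_1}
    \;d(k_2\oplus k_3,k_1)+\lambda h((t_2,t_3),t_1),
  \end{equation*}
  where $k_1$ and $k_3$ range over $a$-labels.

  \emph{Must transitions.} If $s_2$ has no \must\ $a$-transition, both
  contributions are $\infty$ when $s_1$ has one, by~(c), and $0$ when it
  does not. Otherwise there is exactly one such transition
  $s_2\mustto{k_2}t_2$, and both contributions are
  \begin{equation*}
    \adjustlimits\sup_{s_1\mustto{k_1}t_1}\inf_{s_3\mustto{k_3}t_3}
    \;d(k_2\oplus k_3,k_1)+\lambda h((t_2,t_3),t_1).
  \end{equation*}

  This proves the claim. The least fixed point $g$ of $G$ is therefore a
  fixed point of $F$, so the least fixed point $f$ of $F$ satisfies
  $f\le g$. In particular $f$ vanishes at $u$, so it is a fixed point of
  $G$, and $g\le f$. \qed
\end{proof}

The second step removes the improper labels.

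\begin{definition}
  Let $S_2$ be deterministic. A state of $S_1/S_2$ is \emph{bad} if some
  path of \must\ transitions, possibly empty, leads from it to a state
  with an improper \must\ transition. Otherwise it is \emph{good}. If the
  initial state is good, the \emph{quotient} $S_1\bbslash S_2$ is defined,
  and is obtained from $S_1/S_2$ by deleting all bad states and all
  improper transitions.
\end{definition}

This is the quotient of~\cite{wmts}: the states called inconsistent there
are those with an improper \must\ transition, and pruning removes their
\must\ ancestors. The state $u$ is good, and \emph{a good state keeps all
  its \must\ transitions}.

\begin{theorem}[Soundness and maximality of quotient]
  \label{th:pruned}
  Let $S_1$, $S_2$, $S_3$ be WMTS with $S_2$ deterministic. In
  Parts~\ref{it:sound} to~\ref{it:wide}, assume that $S_1\bbslash S_2$ is
  defined.
  \begin{enumerate}
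  \item\label{it:sound} $d_m(S_3,S_1\bbslash S_2)\ge d_m(S_2\|S_3,S_1)$.
  \item\label{it:det} Equality holds if $S_1$ is deterministic and the
    left-hand side is finite.
  \item\label{it:wide} Equality holds if rule~(a) produces only proper
    labels, in particular if $S_2$ is an implementation.
  \item\label{it:bool} $S_2\|S_3\le_m S_1$ if and only if
    $S_1\bbslash S_2$ is defined and $S_3\le_m S_1\bbslash S_2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $F$ and $P$ be the operators of $(S_3,S_1/S_2)$ and
  $(S_3,S_1\bbslash S_2)$, with least fixed points $f$ and $p$. By
  Theorem~\ref{th:exact}, we need only compare $f$ and $p$. At a good
  state, $P$ differs from $F$ only in that its infimum over \may\
  transitions omits the deleted ones.

  \emph{Part~\ref{it:sound}.} Extend $p$ by $\infty$ at bad states. Then
  $F(p)\le p$, so $f\le p$.

  \emph{Part~\ref{it:det}.} Let $h=f$ where $p$ is finite and $h=\infty$
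  elsewhere. By~\eqref{eq:ind} it suffices to show
  $P(h)(s,q)=f(s,q)$ whenever $p(s,q)<\infty$.

  For each \may\ $a$-transition from $s$ to a state $t$, finiteness gives
  a \may\ $a$-transition from $q$ to some $q'$ which is not deleted and has
  $p(t,q')<\infty$. By determinism it is the only \may\ $a$-transition of
  $q$ in $S_1/S_2$, unless $q'=u$, in which case all of them lead to $u$
  and none is deleted. Moreover, every \must\ transition of $s$ or $q$ is
  accompanied by a \may\ transition with the same action and target; for
  the good state $q$ this follows from rule~(a). Hence every pair of
  transitions with equal actions which occurs in $F(f)(s,q)$ also occurs
  in $P(h)(s,q)$, and $h=f$ at its targets. Thus
  $P(h)(s,q)=F(f)(s,q)=f(s,q)$.

  \emph{Part~\ref{it:wide}.} The only improper labels are the $\bot_a$,
  so all improper labels are at distance $\infty$ from all proper ones.
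  By induction on the length of the \must\ path, $f(s,q)=\infty$ for all
  $s$ and all bad $q$. Every deleted transition therefore contributes
  $\infty$ to its infimum in $F(f)$. Hence $P(f)=f$ at good states, and
  $p\le f$.

  \emph{Part~\ref{it:bool}.} Use the Boolean label distance. A label which
  contains a proper label is itself proper, so again all improper labels
  are at distance $\infty$ from all proper ones. The arguments for
  Parts~\ref{it:sound} and~\ref{it:wide} give $f=\infty$ at bad states
  and $f=p$ at good ones. \qed
\end{proof}

\section{Limitations of the Pruned Quotient}
\label{se:limits}

We now verify the example from the introduction. It shows that
determinism of $S_1$ cannot be dropped from Part~\ref{it:det}, and that
no other WMTS with the Boolean quotient property would do better.

\begin{proposition}
  Let $\Sigma=\{a\}$, $n\ge2$, and let $S_1$, $S_2$, $S_3$ be as in
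  Figure~\ref{fi:example}. Then $S_2$ is deterministic, $S_1\bbslash S_2$
  is defined, and
  \begin{equation*}
    d_m(S_2\|S_3,S_1)=1<n=d_m(S_3,S_1\bbslash S_2).
  \end{equation*}
  Moreover, $d_m(S_3,Q)=n$ for every WMTS $Q$ such that, for all WMTS $X$,
  $X\le_m Q$ is equivalent to $S_2\|X\le_m S_1$.
\end{proposition}

\begin{proof}
  There are no \must\ transitions, so all states of $S_1/S_2$ are good.
  The only transition of $S_2\|S_3$ has the interval $[0,1]$, whose
  distances to $[0,0]$ and $[n,n+1]$ are $1$ and $n$. The initial state of
  $S_1\bbslash S_2$ keeps only the transition with $[n,n]$, and the
  distance from $[0,0]$ to $[n,n]$ is $n$. In both cases the target states
  are at distance $0$.

  Now let $Q$ be as stated. Taking $X=Q$ shows that each initial \may\
  interval $[x,y]$ of $Q$ has $[x,y+1]$ inside $[0,0]$ or $[n,n+1]$, and
  so equals $[n,n]$. Next let $X$ be $S_3$ with its interval changed to
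  $[n,n]$. Then $X\le_m Q$, so the initial state of $Q$ has no \must\
  transition and has a \may\ transition to a state without \must\
  transitions. Hence $d_m(S_3,Q)=n$. \qed
\end{proof}

These systems are finite and have no \must\ transitions, so they also meet
the compactness and consistency assumptions of~\cite[Theorem~7]{wmts}. The
proof given there fails where it concludes from
$d(k_2\oplus k_3,k_1)\le\varepsilon$ that $k_1\ominus k_2$ is defined.
This is valid for $\varepsilon=0$, but not in general.

\begin{remark}
  The formal definition of determinism in~\cite{wmts} mentions only \may\
  transitions, but the accompanying text and the proof of Theorem~7 apply
  it to \must\ transitions too, and we have followed them. The two
  readings agree when every \must\ transition is itself a \may\ transition.

  Under the weaker reading, \eqref{eq:quot} fails for a second reason.
  Take two-state systems as before. Give $S_1$ the \may\ interval $[0,1]$
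  and the \must\ interval $[0,0]$, give $S_2$ the same transitions and a
  further \must\ interval $[1,1]$, and let $S_3$ be the implementation
  with weight $0$. Then $S_2\|S_3\le_m S_1$, but the quotient
  of~\cite{wmts} has a \must\ interval $[-1,-1]$ and is at distance $1$
  from $S_3$.

  Soundness does survive. At an unpruned state, each $s_1\mustto{k_1}t_1$
  has some $s_2\mustto{k_2}t_2$ which yields a \must\ transition of the
  quotient. By~\eqref{eq:minus}, the term of this transition in $P(p)$
  bounds the term of $s_1\mustto{k_1}t_1$ in $G(p)$, where $p$ is extended
  by $\infty$ at pruned states. The \may\ terms compare as before, so
  $G(p)\le p$.
\end{remark}

\section{Conclusion and Further Work}

The quantitative laws for composition and quotient of WMTS follow from
adding and rearranging inequalities between interval endpoints, together
with the minimality of a fixed point. The quotient law is an exact identity
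as long as reversed intervals are kept. Deleting them is harmless for
Boolean refinement, because they have no implementations, but it can
increase distances, because they have approximate ones. It is natural to
ask whether the lack of a well-behaved conjunction observed
in~\cite{wmts}, where empty intersections of intervals are deleted in the
same way, can also be remedied by keeping improper labels.

\begin{thebibliography}{11}

\bibitem{bacci}
G.~Bacci, G.~Bacci, K.G.~Larsen, R.~Mardare.
Computing behavioral distances, compositionally.
In \emph{MFCS}, 2013.

\bibitem{wmts}
S.S.~Bauer, U.~Fahrenberg, L.~Juhl, K.G.~Larsen, A.~Legay, C.~Thrane.
Weighted modal transition systems.
arXiv:1210.5659, 2012. Theorem numbers refer to this version.

\bibitem{csr}
S.S.~Bauer, U.~Fahrenberg, A.~Legay, C.~Thrane.
General quantitative specification theories with modalities.
In \emph{CSR}, 2012.

\bibitem{labels}
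S.S.~Bauer, L.~Juhl, K.G.~Larsen, A.~Legay, J.~Srba.
Extending modal transition systems with structured labels.
\emph{Math. Struct. Comput. Sci.} 22(4), 2012.

\bibitem{thesis}
U.~Fahrenberg.
\emph{A Generic Approach to Quantitative Verification}.
arXiv:2204.11302, 2022.

\bibitem{dmts}
U.~Fahrenberg, J.~K\v{r}et\'insk\'y, A.~Legay, L.-M.~Traonouez.
Compositionality for quantitative specifications.
\emph{Soft Computing} 22(4):1139--1158. arXiv:1408.1256.

\bibitem{robust}
U.~Fahrenberg, A.~Legay.
A robust specification theory for modal event-clock automata.
In \emph{FIT}, 2012. arXiv:1207.4268.

\bibitem{gebler}
D.~Gebler, K.G.~Larsen, S.~Tini.
Compositional bisimulation metric reasoning with probabilistic process
calculi.
\emph{Log. Methods Comput. Sci.} 12(4), 2016.

\bibitem{kaucher}
E.~Kaucher.
Interval analysis in the extended interval space $I\mathbb{R}$.
\emph{Computing Supplementum} 2:33--49, 1980.

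\bibitem{larsen}
K.G.~Larsen.
Modal specifications.
In \emph{Automatic Verification Methods for Finite State Systems},
LNCS 407, 1989.

\bibitem{tarski}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific J. Math.} 5:285--309, 1955.

\end{thebibliography}

\end{document}
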